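# The Generalized Harry Dym Equations with Any Number of Components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Popowicz obtained a two-component Harry Dym equation from a product of two Lax operators. We find all factorized differential operators of the Harry Dym class, of any order and with coefficients that are monomials in any number of fields, which admit a nontrivial local Lax flow. They form four series, and all their flows are listed. The classification follows from a theorem valid for every affine Lie algebra: a nontrivial linear reduction of a single modified Drinfeld–Sokolov flow is given by a partition of the Dynkin diagram. We also construct, for every $N$, a local $N$-component hierarchy with the Hamiltonian operator $\partial^3$. For $N=2$ it begins with Popowicz's equation.

## Introduction.

The Harry Dym hierarchy consists of the commuting Lax equations [1]

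$$L_t=\big[(L^{k/n})_{\ge2},L\big],\qquad L=u_n\partial^n+\dots+u_2\partial^2, \tag{1}$$

where the subscript selects the terms of order at least two. Popowicz [2] found that the product $L=w^2\partial^2u^2\partial^2$ keeps its form under such flows. With $f=w^{-2}$, $g=u^{-2}$ and a rescaled time, the first of them is

$$f_t=(f^{1/4}g^{-3/4})_{xxx},\qquad g_t=(g^{1/4}f^{-3/4})_{xxx}. \tag{2}$$

He gave its Hamiltonian form and higher flows. He also stated, without a general proof, that the construction fails for more than two factors.

Sakovich [3] transformed (2) into the Hirota–Satsuma system. Three further two-component products, two of them pseudo-differential, were found in [4]. Hone, Novikov and Szmigielski [5] recently obtained an $N$-component version of (2) from a spectral problem in a Clifford algebra, and exhibited an infinite hierarchy for $N=2$.

Reductions are usually produced by folding a Dynkin diagram. This was done for the Toda systems by Olive and Turok [6] and by Khastgir and Sasaki [7], and for the Drinfeld–Sokolov hierarchies by Liu, Wu, Zhang and Zhou [8]. These works construct reductions. They leave open whether an individual evolutionary flow has others, as a new product Lax operator would require.

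Here we prove that it has no others among linear subspaces (Theorem 1). This gives all Harry Dym operators with monomial coefficients, together with all their local Lax flows (Theorem 2). The operator of [2] is one member of the list, and the statement about three or more factors is a corollary. Finally, we extend the Lax form, Hamiltonian form and hierarchy of (2) to every $N$ (Theorem 3).

The first section recalls the modified Gelfand–Dikii equations. The second determines the linear reductions for all affine Lie algebras. The third contains the classification and the reciprocal link, and the fourth the vector hierarchy.

## 1. Modified Gelfand–Dikii equations and the Toda system.

The facts in this section are known [9–11]. We derive them in the form needed later.

Let $n\ge2$, let $a_j>0$ be functions of $x$, and take the indices modulo $n$. Put

$$l_j=a_j\partial,\qquad L_j=l_jl_{j+1}\cdots l_{j+n-1},\qquad X_j=L_j^{k/n}=P_j+r_j+h_j\partial^{-1}+\cdots,$$

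where $P_j=(X_j)_{\ge1}$. Since $X_jl_j=l_jX_{j+1}$, we have

$$P_jl_j-l_jP_{j+1}=l_j(X_{j+1})_{\le0}-(X_j)_{\le0}\,l_j .$$

The left side is a differential operator which annihilates constants, and the right side has order at most one. Hence

$$P_jl_j-l_jP_{j+1}=-G_jl_j,\qquad G_j=r_j-r_{j+1},\qquad \partial r_{j+1}=h_j-h_{j+1}. \tag{3}$$

The evolution $a_{j,t}=-G_ja_j$ therefore implies $L_{j,t}=[P_j,L_j]$.

Now put

$$\rho=(a_1\cdots a_n)^{1/n},\qquad a_j=\rho e^{-\phi_j},\qquad \partial_y=\rho\,\partial_x, \tag{4}$$

so that $\sum\phi_j=0$ and $l_j=e^{-\phi_j}\partial_y$. This change of variable does not affect $P_j$ or $r_j$. In this section and the next, $\partial=\partial_y$ from here on. The evolution becomes the modified Gelfand–Dikii equation

$$\phi_t=G=\Omega\,\partial^k\phi+\text{nonlinear terms}. \tag{5}$$

Here $G=G^{(k)}$ is a polynomial in $\phi_y,\phi_{yy},\dots$ of weight $k$, the weight being the total number of derivatives.

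Let $(Mu)_j=2u_j-u_{j-1}-u_{j+1}$ and $H_k=\frac nk\int h_1\,dy$. The cyclicity of the trace gives $\delta H_k=-\sum_j\int h_j\,\delta\phi_j\,dy$. By (3), equation (5) has the Hamiltonian form

$$\phi_{yt}=M\,\frac{\delta H_k}{\delta\phi}. \tag{6}$$

To find the matrix $\Omega$, take $\phi_j=\epsilon\zeta^je^{\xi y}$ with $\zeta^n=1$, $\zeta\ne1$. To first order in $\epsilon$,

$$X_j=\partial^k+\phi_j\,\frac{(\partial+\xi)^k-\partial^k}{(1-\zeta)\partial-\zeta\xi}\,\partial .$$

For $k=n$ this is a geometric sum, and for other $k$ it follows from $[X_j,L_j]=0$. Taking the term of order zero, we find that the eigenvalue of $\Omega$ on the vector $(\zeta^j)$ is

$$\frac{1-\zeta^k}{(1-\zeta)^k}. \tag{7}$$

The flows commute with the shift $j\mapsto j+1$. For the reflection $\tilde\phi_j=\phi_{-j}$ we use the anti-automorphism $A\mapsto\partial^{-1}A^*\partial$. It preserves the coefficient of $\partial^0$ and sends $X_j$ to $(-1)^k\tilde X_{1-j}$. Thus

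$$\tilde G_{-j}=(-1)^{k+1}G_j. \tag{8}$$

Finally, $G$ is a symmetry of the Toda system:

$$\phi_{y\tau}=Me^{\phi}\quad\Longrightarrow\quad G_{y\tau}=M(e^\phi G). \tag{9}$$

To see this, let $F_{j,y}=e^{\phi_j}$ and $\phi_\tau=MF$. Then $l_{j,\tau}=Q_jl_j-l_jQ_{j+1}$ with $Q_j=F_{j-1}-\partial^{-1}F_j\partial$, so $X_{j,\tau}=[Q_j,X_j]$. We take the coefficient of $\partial^0$, using the anti-automorphism for the second term of $Q_j$, and obtain

$$r_{j,\tau}=-P_j(F_{j-1})-(-1)^k\tilde P_{1-j}(F_j).$$

Applying the first identity of (3) to $F_j$ gives $\partial P_{j+1}(F_j)=e^{\phi_j}G_j$. Together with (8) this yields $r_{j,y\tau}=e^{\phi_j}G_j-e^{\phi_{j-1}}G_{j-1}$, and (9) follows.

## 2. Linear reductions of the modified equations.

Let $I$ be the set of vertices of any affine Dynkin diagram. Its simple roots $\alpha_i$, regarded as vectors in a Euclidean space of dimension $|I|-1$, satisfy $\sum\nu_i\alpha_i=0$ with $\nu_i>0$ and $\sum\nu_i=1$.

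We multiply elements of $\mathbb C^I$ pointwise and put $\langle u\rangle=\sum\nu_iu_i$. Orthogonality and transposition refer to the bilinear form $\langle uv\rangle$. A subspace is called real if it is spanned by real vectors, and the form is then nondegenerate on it.

The coordinates $\phi_i=\alpha_i(\phi)$ identify the Cartan subalgebra with $\mathfrak h=\{\phi:\langle\phi\rangle=0\}$. The matrix $M_{ij}=(\alpha_i,\alpha_j)\nu_j$ is symmetric for our form, annihilates $1$, and is positive on $\mathfrak h$. We write $M^{-1}$ for its inverse on $\mathfrak h$, and $[u]_\mu$ for the component of $u$ with the eigenvalue $\mu$. The cyclic diagram gives the matrix of Section 1, up to a factor.

Fix a real flow $\phi_t=G$ of weight $k\ge2$ of the modified Drinfeld–Sokolov hierarchy, in potential form. We use the following results of [10, 11]. The flow has the form (5) and satisfies (9). Moreover, $G$ is a variational derivative with respect to $\phi_y$ for the invariant form $\langle uM^{-1}v\rangle$.

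The linear part of (9) gives $\Omega M=M\Omega$, and the variational property then gives $\Omega^T=\pm\Omega$. We set $\Omega1=0$ and $Z=\ker\Omega$. The real matrix $\Omega$ is diagonalizable, and its image is $Z^\perp$.

A subalgebra of $\mathbb C^I$ containing $1$ consists of all functions constant on the cells of some partition of $I$. In particular it is real. We call the partition *equitable* if this algebra is invariant under $M$.

**Theorem 1.** *Let $V\subset\mathfrak h$ be a complex linear subspace and let $E=V\oplus\mathbb C1$.*

*(a) The flow vanishes identically on $V$ if and only if $\Omega V=0$.*

*(b) Suppose that $\Omega V\ne0$. The flow preserves $V$ if and only if $\Omega V\subset V$ and $E$ is the algebra of an equitable partition.*

We need two lemmas. The first is a standard argument of the symbolic method [12].

**Lemma 1.** *Let $E$ be the algebra of an equitable partition. Let $R$ be a vector polynomial in the derivatives of $\phi\in E\cap\mathfrak h$, without constant or linear terms. If $R_{y\tau}=M(e^\phi R)$, then $R=0$.*

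*Proof.* Suppose that the lowest nonzero part of $R$ has degree $m\ge2$. Evaluate its polarization on $u_ie^{\xi_iy}$, $i=1,\dots,m$, where $Mu_i=\mu_iu_i$. The result is annihilated by $(\sum\xi_i)(\sum\mu_i/\xi_i)-M$. This matrix is invertible for generic $\xi_i$, a contradiction. ∎

**Lemma 2.** *If $u\in Z^\perp$ and $w\in Z$ are nonzero eigenvectors of $M$, then $uw\ne0$.*

*Proof.* Suppose that $uw=0$. On a cycle, an eigenvector cannot vanish at two adjacent vertices, so the zeros of $u$ and $w$ alternate. The eigenvalue equations at these zeros show that both vectors have the pattern $(0,c,0,-c,\dots)$. Thus $w$ is a multiple of the shift of $u$. This is impossible, because the shift preserves $Z^\perp$.

The other diagrams are trees. An eigenvector which vanishes at all leaves but one vanishes everywhere, by induction from the leaves. So $u$ and $w$ each occupy at least two leaves, and the diagram must be $D_r^{(1)}$. Each vector then vanishes at exactly two leaves, and hence at the branch vertices. Its eigenvalue is therefore the diagonal entry of $M$ at a leaf, which is the same for all four leaves.

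The Weyl group of $D_r$ has a subgroup of order four which permutes the $\alpha_i$ and acts simply transitively on the leaves. Its elements commute with the flows. Indeed, a lift of such an element to an inner automorphism can be corrected by the torus so that it multiplies the cyclic element $\Lambda=\sum e_i$ by a constant. The invariant of highest degree $h$ does not vanish at $\Lambda$, so this constant is an $h$-th root of unity, and a further correction makes it $1$. Since $\Lambda$ is regular semisimple [13], the lift fixes pointwise the centralizer of $\Lambda$, from which the flows are built.

Some $\sigma$ in this subgroup takes the leaves occupied by $u$ to those occupied by $w$. A nontrivial combination of $\sigma u$ and $w$ vanishes at three leaves, so it is zero. This contradicts $\sigma u\in Z^\perp$. ∎

*Proof of Theorem 1.*

**Step 1. The quadratic terms.** Let $u,v\in\mathfrak h$ satisfy $Mu=\kappa u$ and $Mv=\lambda v$. Put $\theta_1=\xi y+\kappa\tau/\xi$ and $\theta_2=\eta y+\lambda\tau/\eta$. Modulo $\epsilon_1^2$ and $\epsilon_2^2$, the Toda system has the solution

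$$\phi=\epsilon_1ue^{\theta_1}+\epsilon_2ve^{\theta_2}+\epsilon_1\epsilon_2\,\Phi(u,v)e^{\theta_1+\theta_2},$$

$$\Phi(u,v)=\sum_{\mu>0}\frac{\mu\,[uv]_\mu}{s-\mu},\qquad s=(\xi+\eta)\Big(\frac\kappa\xi+\frac\lambda\eta\Big). \tag{10}$$

Extend $\Phi$ bilinearly to $\mathfrak h$. Let $B(u,v)e^{(\xi+\eta)y}$ be the coefficient of $\epsilon_1\epsilon_2$ in $G[\epsilon_1ue^{\xi y}+\epsilon_2ve^{\eta y}]$. Then $B$ is a polynomial in $\xi,\eta$, and substituting the above solution in (9) gives

$$B(u,v)=\xi^k\Phi(\Omega u,v)+\eta^k\Phi(u,\Omega v)-(\xi+\eta)^k\,\Omega\Phi(u,v). \tag{11}$$

If the eigenvectors $u,v$ lie in $Z$, then

$$[B(u,v)]_\mu=-\frac{\mu\,\xi\eta(\xi+\eta)^k\;\Omega[uv]_\mu}{(\xi+\eta)(\kappa\eta+\lambda\xi)-\mu\xi\eta}.$$

The denominator is not divisible by $\xi$, $\eta$ or $\xi+\eta$, so $\Omega[uv]_\mu=0$. Thus $Z$ is an $M$-invariant subalgebra. Lemma 1 with $E=Z$ shows that $G$ vanishes on $Z\cap\mathfrak h$. This proves (a), the converse being clear from (5).

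Suppose next that the conditions in (b) hold. The complement $E^\perp$ is invariant under $M$ and under multiplication by $E$. Hence, for $\phi\in V$, the component of $G$ in $E^\perp$ satisfies the hypotheses of Lemma 1 and vanishes. So the conditions are sufficient.

From now on let $V$ be preserved by the flow, with $\Omega V\ne0$. The linear terms give $\Omega V\subset V$. Therefore

$$V=(V\cap Z)\oplus V_1,\qquad V_1=V\cap Z^\perp\ne0 .$$

The space $E^\perp$ is also $\Omega$-invariant. Take eigenvectors $u,v\in V$ and $z\in E^\perp$ of $\Omega$, with eigenvalues $d_1,d_2,d_3$. By (11),

$$0=\langle zB(u,v)\rangle=\big(d_1\xi^k+d_2\eta^k\mp d_3(\xi+\eta)^k\big)\langle z\Phi(u,v)\rangle .$$

The three powers are linearly independent because $k\ge2$. Consequently

$$\Phi(u,v)\in V\quad\text{if } u,v\in V\text{ and at least one of them lies in }V_1. \tag{12}$$

At $\xi+\eta=0$ we have $\Phi(u,v)=\langle uv\rangle-uv$. As $\eta\to0$, we have $(\xi/\eta)\Phi(u,v)\to M(u\,M^{-1}v)$. Hence, for the same pairs $u,v$,

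$$uv\in E,\qquad u\,M^{-1}v\in E':=M^{-1}V\oplus\mathbb C1. \tag{13}$$

**Step 2. The space $V_1$ is real and $M$-invariant.** Let $S=\{u:uE\subset E\}$. This is a subalgebra containing $1$, and $V_1\subset S\subset E$ by (13). Therefore $V_1=S\cap Z^\perp$ is real.

Choose a real $v\ne0$ in $V_1$. By (13), $vM^{-1}v=c+M^{-1}v'$ with $v'\in V$ and $c=\langle vM^{-1}v\rangle>0$. For any $u\in V_1$,

$$cu=(uv)M^{-1}v-u\,M^{-1}v'.$$

Both terms on the right lie in $E'$, again by (13). Thus $Mu\in V\cap Z^\perp=V_1$.

**Step 3. The space $E$ is determined by $V_1$.** Let $E_1$ be the smallest $M$-invariant space containing $1$, $V_1$ and all products of two elements of $V_1$. It is real. For eigenvectors $u,v\in V_1$ of $M$, the sum (10) lies in $V$ for infinitely many $s$. So each $[uv]_\mu$ lies in $E$, and $E_1\subset E$.

To prove equality, let $w\in E\cap E_1^\perp$. Since $w$ is orthogonal to $1$ and $V_1$, it lies in $V\cap Z$. Its components $[w]_\lambda$ lie in $Z\cap E_1^\perp$.

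Take eigenvectors $u\in V_1$ and $z\in Z^\perp\cap V_1^\perp$ of $M$, with eigenvalues $\kappa$ and $\mu$, and with $u\neq0$. Since $z$ is orthogonal to $E$, (10) and (12) give

$$\sum_\lambda\frac{\langle zu[w]_\lambda\rangle}{\lambda+\omega}=0,\qquad \omega=\frac{\kappa\eta}{\xi}-\frac{\mu\eta}{\xi+\eta}.$$

The function $\omega$ is not constant, so every numerator vanishes. Thus $u[w]_\lambda$ is orthogonal to $Z^\perp\cap V_1^\perp$. It is orthogonal to $V_1$ because $[w]_\lambda\in E_1^\perp$. It is orthogonal to $Z$ because $Z$ is an algebra and $u\in Z^\perp$.

These three spaces span $\mathbb C^I$, so $u[w]_\lambda=0$. Lemma 2 gives $[w]_\lambda=0$. Therefore $E=E_1$, and $E$ is $M$-invariant.

**Step 4. The space $E$ is an algebra.** Let $G'$ be the Fréchet derivative of $G$ with respect to $\phi_y$. Then (9) is the identity $\partial\,G'(Me^\phi)=M(e^\phi G)$. Adding a constant vector to $\phi$ changes neither $G$ nor $G'$. Differentiating with respect to this vector, we get

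$$\partial\,G'\big(M(we^\phi)\big)=M(we^\phi G)\qquad\text{for every constant }w\in E .$$

Let $\phi$ take values in $S\cap\mathfrak h$. Then $e^{\pm\phi}\in S$, so $M(we^\phi)\in V$. The left side lies in $V$, since the flow preserves $V$. As $MV=V$, we obtain $we^\phi G\in E$, and then $wG\in E$. This says that $G\in S$.

So $S\cap\mathfrak h$ is preserved by the flow, and its intersection with $Z^\perp$ is again $V_1$. Step 3, applied to this subspace, gives $S=E_1=E$. ∎

## 3. Generalized Harry Dym equations and the reciprocal link.

We return to $\partial=\partial_x$. Consider the operator

$$L=a_1\partial\,a_2\partial\cdots a_{n-1}\partial^2,\qquad a_j=w_1^{c_{j1}}\cdots w_N^{c_{jN}},\qquad a_n=1. \tag{14}$$

Here $w_1,\dots,w_N$ are independent positive fields, and the real matrix $(c_{ji})$ has rank $N\ge1$.

A *local function* is a smooth function of the fields and finitely many of their derivatives. A *Lax flow* is an evolution of the fields with local right-hand sides such that $L_t=[P,L]$ for some differential operator $P$ with local coefficients. No special form of $P$ is assumed. A flow is *trivial* if it is the sum of a translation in $x$ and a constant rescaling of the fields which leaves $L$ unchanged.

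**Theorem 2.** *The operator (14) has a nontrivial Lax flow if and only if $(a_1,\dots,a_n)$ is a repetition of one of the following words of length $p$, up to a cyclic shift.*

| Series | Word | $p$ |
|---|---|---|
| I | $b_0,b_1,\dots,b_N$ | $N+1$ |
| II | $b_0,b_1,\dots,b_{N-1},b_N,b_{N-1},\dots,b_1$ | $2N$ |
| III | $b_0,b_1,\dots,b_N,b_N,\dots,b_1$ | $2N+1$ |
| IV | $b_0,b_1,\dots,b_N,b_N,\dots,b_1,b_0$ | $2N+2$ |

*The letter in position $n$ equals $1$, and the other $N$ letters may be taken as the independent fields.*

*Modulo trivial flows, a basis of the Lax flows is given by the equations (1) with $k\ge2$ not divisible by $p$, where $k$ must be odd in series II–IV. These flows commute. A reciprocal transformation takes them to the Hamiltonian equations (6), restricted to the corresponding subspace.*

*Proof.* We first observe that a local function $\beta$ with $l_1\cdots l_j(\beta)=0$ is constant. Indeed, $l_2\cdots l_j(\beta)$ has zero derivative and is therefore constant. If $j\ge2$, it vanishes on constant fields, so it is zero, and the argument repeats.

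*The form of $P$.* Let $P$ have order $k\ge2$. The coefficient of $\partial^{n+k-1}$ in $[P,L]$ must vanish, so the leading coefficient of $P$ is a constant multiple of $\rho^k$. The operator $P_1=P_1^{(k)}$ of Section 1 has leading coefficient $\rho^k$, and its commutator with $L$ has order at most $n$. Successive subtraction gives

$$P=\sum_{k\ge2}\gamma_kP_1^{(k)}+\chi\partial+\chi_0$$

with constants $\gamma_k$. Applying the Lax equation to $1$ gives $L(\chi_0)=0$. So $\chi_0$ is constant and can be dropped.

*The evolution of the factors.* We claim that

$$(\log a_j)_t=-\sum_k\gamma_kG_j^{(k)}+\chi(\log a_j)_x-\chi_x+\beta_j \tag{15}$$

with constants $\beta_j$ whose sum is zero. Define the local functions $\beta_j$ by this formula. By (3), the other terms already produce $[P,L]$. Hence

$$\sum_jl_1\cdots l_{j-1}\,\beta_j\,l_j\cdots l_n=0 .$$

Cancel $l_n$ on the right and apply the result to $1$. We get $l_1\cdots l_{n-1}(\beta_n)=0$, so $\beta_n$ is constant. Absorb it into $\beta_{n-1}$ and repeat. This proves the claim.

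*Passage to a linear reduction.* Let $W\subset\mathbb C^n$ be spanned by the columns of $(c_{ji})$. Put $E=W\oplus\mathbb C1$ and $V=E\cap\mathfrak h$. Under (4), $\phi$ is an arbitrary real function of $y$ with values in $V$.

Equation (15) implies $\sum\gamma_kG^{(k)}-\beta\in E$. The summands have different weights, so every $G^{(k)}$ with $\gamma_k\ne0$ preserves $V$. If all of them vanish on $V$, the component $j=n$ of (15) reads $\chi_x=\beta_n$. Then $\beta_n=0$, $\chi$ is constant, and the flow is trivial.

Conversely, let $G=G^{(k)}$ preserve $V$, and put $\chi=-P_1(x)$. Then $P_1+\chi\partial=(L^{k/n})_{\ge2}$. Applying (3) with $j=n$ to the function $x$ gives $\chi_x=-G_n$. Thus (1) is realized by

$$(\log a_j)_t=G_n-G_j+\chi(\log a_j)_x. \tag{16}$$

The right side lies in $W$, so this is a local evolution of the fields $w_i$.

If $G$ does not vanish on $V$, Theorem 1(a) shows that the linear part of (16) has order exactly $k$. The flows (16) with this property are therefore independent modulo trivial flows. By the preceding argument they span all Lax flows modulo trivial ones.

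*The admissible subspaces.* By Theorem 1(b), a nontrivial flow exists only if $E$ is the algebra of an equitable partition of the $n$-cycle. This partition has $N+1$ cells. Colour each vertex $j$ by its cell $C_j$. Invariance under $M$ means that the unordered pair $\{C_{j-1},C_{j+1}\}$ depends only on $C_j$.

If $C_i=C_j$, choose the sign $\varepsilon=\pm1$ so that $C_{i+1}=C_{j+\varepsilon}$. Induction gives $C_{i+m}=C_{j+\varepsilon m}$ for all $m$. So the cells are the orbits of a subgroup of the dihedral group.

A group of rotations gives series I. Otherwise, pass to the quotient cycle of length $p$ by the rotations. The remaining reflection fixes two, one or no vertices, which gives series II, III or IV.

For each of these subspaces, (7) and Theorem 1(a) show that $G^{(k)}$ vanishes exactly when $p$ divides $k$. All flows commute with rotations. By (8), the odd flows commute with reflections as well. An even flow anticommutes with a reflection, so it preserves a subspace fixed by that reflection only if it vanishes there. This gives the stated values of $k$.

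*Commutativity and the link.* The equations (1) commute on $L$ [1]. By the argument following (15), the commutator of two flows (16) is then a constant rescaling. It has positive weight, so it is zero.

Averaging (16) over $j$ gives the conservation law $(1/\rho)_t=(\chi/\rho)_x$. Hence

$$dy=\rho^{-1}(dx+\chi\,dt)$$

defines a reciprocal transformation. It takes (16) to $\phi_t=G$ on $V$, which has the Hamiltonian form (6). ∎

The four series correspond to the known foldings of the cycle, with the diagrams $A_N^{(1)}$, $C_N^{(1)}$, $A_{2N}^{(2)}$ and $D_{N+1}^{(2)}$. For $N=1$ the first two coincide.

For every $N\ge2$, series II contains the operator

$$L=\big(w_{N-1}\partial\cdots w_2\partial\,w_1\,\partial w_2\cdots\partial w_{N-1}\big)\,\partial^2w_N\partial^2 .$$

It has an $N$-component flow of every odd order, and for $N=2$ it is the operator of [2]. The differential operator $w^{3/2}\partial w^{3/2}\partial^2v^2\partial^2$ of [4] belongs to series III.

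**Corollary.** *Let $k_i\ge1$ be integers with $k_N\ge2$. The product $w_1\partial^{k_1}\cdots w_N\partial^{k_N}$ has a nontrivial Lax flow if and only if $(k_1,\dots,k_N)$ is $(1,\dots,1,2)$, $(3)$ or $(2,2)$. In particular, a product of three or more independent Harry Dym operators has none.*

*Proof.* Each field occurs once in the sequence $(a_j)$. So the word is not repeated, and at most one of its letters occurs more than once. Series I gives $(1,\dots,1,2)$. The only other such words are $b_0,b_1,b_1$ and $b_0,b_1,b_2,b_1$, with $b_1=1$. ∎

## 4. Vector Harry Dym hierarchy.

The Corollary shows that adding Harry Dym factors cannot extend (2) to more components. A pseudo-differential operator does extend it, and keeps its constant Hamiltonian structure.

Let $\mathbf m$ take values in an $N$-dimensional space with a nondegenerate scalar product, where $N\ge2$ and $|\mathbf m|^2=\mathbf m\cdot\mathbf m>0$. Put

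$$K=\mathbf m\cdot\partial^{-1}\mathbf m,\qquad L=K^{-1}\partial^3 .$$

Terms of the form $K$ are familiar from the constrained KP hierarchy [14]. The operator $L$ has order four, local coefficients and leading coefficient $|\mathbf m|^{-2}$. The subscripts $+$ and $-$ denote the differential and integral parts of an operator, and $\operatorname{Tr}=\int\operatorname{res}\,dx$.

**Theorem 3.** *For odd $k\ge3$ let $H_k=\frac{2}{4-k}\operatorname{Tr}L^{(k-4)/4}$. The equations*

$$\mathbf m_t=\partial^3\,\frac{\delta H_k}{\delta\mathbf m} \tag{17}$$

*are local, have order exactly $k$, and commute. They imply $L_t=[(L^{k/4})_{\ge3},L]$.*

*Proof.* Since $K^*=-K$, we have $L^*=\partial^3L\partial^{-3}$. Hence $X=L^{k/4}\partial^{-3}$ is symmetric for odd $k$, and $(L^{k/4})_{\ge3}=X_+\partial^3$. Varying $L^{-1}=\partial^{-3}K$ gives

$$\delta H_k=\tfrac12\operatorname{Tr}(X\,\delta K)=\int\delta\mathbf m\cdot X_+(\mathbf m)\,dx .$$

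So the right side of (17) is the local function $\mathbf F=\partial^3X_+(\mathbf m)$.

The Lax equation is equivalent to

$$K_t=\partial^3X_+K-KX_+\partial^3. \tag{18}$$

Because $L^{k/4}$ commutes with $L^{-1}$, we have $\partial^3XK=KX\partial^3$. The right side of (18) therefore equals $KX_-\partial^3-\partial^3X_-K$.

The symmetric operator $X_-$ has order at most $-2$. So both products have order at most zero, and their coefficients of $\partial^0$ cancel. Thus the right side of (18) equals its own integral part.

For a differential operator $A$,

$$(Aa\partial^{-1}b)_-=A(a)\partial^{-1}b,\qquad (a\partial^{-1}bA)_-=a\partial^{-1}A^*(b).$$

That integral part is therefore $\mathbf F\cdot\partial^{-1}\mathbf m+\mathbf m\cdot\partial^{-1}\mathbf F$, which is $K_t$ under (17). This proves (18).

The traces of the powers of $L$ are conserved by every Lax equation. Hence the $H_k$ are in involution and the flows commute.

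Finally, $\mathbf F$ has weight $k$. At a constant $\mathbf m$, a variation orthogonal to $\mathbf m$ does not change $K$, so $\delta\mathbf F=|\mathbf m|^{-k/2}\partial^k\delta\mathbf m$. The order is thus exactly $k$. ∎

The first Hamiltonian is $H_3=2\int|\mathbf m|^{1/2}dx$. It generates

$$\mathbf m_t=\big(|\mathbf m|^{-3/2}\mathbf m\big)_{xxx},$$

which is, up to the scale of time, the third-order flow of [5] with their parameter $\alpha=0$. For $N=2$ and $|\mathbf m|^2=fg$ it is the system (2).

## Conclusion.

We classified the factorized differential Lax operators of the Harry Dym class with monomial coefficients, for every order and number of fields, and found all their local Lax flows. One nontrivial flow already forces the operator into one of four series, and so implies an infinite hierarchy. The underlying theorem on linear reductions holds for the modified Drinfeld–Sokolov flows of every affine type. We also embedded the vector form of Popowicz's equation in a local Hamiltonian hierarchy for every $N$.

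Theorem 2 does not cover products containing negative powers of $\partial$, such as the two pseudo-differential operators of [4]. Their classification remains open.
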